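\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\io}{\iota}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\IA}{\mathbb A}
\newcommand{\IK}{\mathbb K}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
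\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\wO}{\widehat{\mathcal O}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[Role of semicoherence]{The desingularization principle.\\
Role of semicoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 14E15; Secondary 13B22, 14B05}
\keywords{resolution of singularities, desingularization invariant,
formal presentation, semicoherence, Rees valuation}

\begin{abstract}
The desingularization principle of Bierstone and Milman extends an
initial invariant to one that prescribes centres of blowing up. It
assumes ``semicoherent presentations'': finite data that describe the
initial invariant at all nearby points of a stratum at once. We show,
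for algebraic varieties in characteristic zero, that semicoherence can
be omitted. It is enough to have a presentation by formal power series
at each point separately, with no uniformity from point to point. On
the other hand, finiteness of the presentation cannot be omitted, even
on a surface. We also prove that equivalence of presentations at a
point implies semicoherent equivalence, answering a question of
Bierstone and Milman.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our subject is the hypothesis on which the desingularization principle
of Bierstone and Milman \cite[Theorem 1.14]{BM03} rests. The principle
starts from a local invariant $\io$, such as the order of an ideal or
the Hilbert-Samuel function, and produces a canonical algorithm for
lowering $\io$. Its main hypothesis has two parts:
\begin{enumerate}
\item At each point $a$, the behaviour of $\io$ under blowing up is
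governed by finitely many functions with assigned multiplicities (a
\emph{presentation}).
\item These functions are regular, and the same functions serve at all
nearby points of the stratum of $a$ (\emph{semicoherence}).
\end{enumerate}
The first part can be studied in the completed local ring. The second
is what makes the extended invariant semicontinuous, and verifying it
is a substantial part of the work for the Hilbert-Samuel function
\cite[Chapter III]{BM97}, \cite{W15}.

We have three aims. The first is to prove the principle without (2)
(Theorem \ref{main}). The invariant of \cite{BM03} cannot be used for
this purpose, since it need not be semicontinuous (Example
\ref{ex1}). The second is to show that the principle becomes false if
infinitely many functions are allowed in (1) (Example \ref{ex2}). The
third is to show that semicoherence is also superfluous in the
equivalence relation on presentations (Theorem \ref{equiv}).

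\subsection{Local invariants}
Throughout, $\IK$ is an algebraically closed field of characteristic
zero. A \emph{manifold} is a smooth separated $\IK$-scheme of finite
type and pure dimension. Points are closed, unless we speak of
\emph{scheme points}. A \emph{local blowing-up} is a blowing-up of an
open subset, with smooth centre.

An \emph{object} is a manifold $M$ together with a closed subscheme or
an ideal. It is transformed by strict or weak transform (respectively)
under a local blowing-up, and by inverse image under
$M\times\IA^1\to M$. We use only that these transforms are formed
locally, commute with isomorphisms, and change nothing outside the
centre. So we also allow any other structure on $M$ with these
properties.

A \emph{local invariant} is a function $\io$ on the points of objects,
with values in a partially ordered set, that depends only on the local
isomorphism class. We write $S_\io(a)$ for the germ at $a$ of
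$\{\io=\io(a)\}$. A local blowing-up is \emph{$\io$-admissible} if
$\io$ is locally constant on its centre. It is enough that $\io$ be
defined on a class of objects that is stable under restriction to open
subsets, product with a line, and $\io$-admissible local blowing-up.

\subsection{Formal presentations}
A \emph{marked ideal} is a pair $\fg=(\cI,d)$, where $\cI$ is an ideal
and $d$ is a positive integer. It is \emph{formal} if $\cI$ is an ideal
of a completed local ring $\wO_a=\wO_{M,a}$. For any order function or
valuation $v$, we put $v(\fg):=v(\cI)/d$. The \emph{cosupport} of $\fg$
is the closed set where $\ord\fg\geq1$; in the formal case, it is a
subset of $\Spec\wO_a$. If $\s$ is a local blowing-up with centre in
the cosupport, the \emph{transform} of $\fg$ is $(y^{-d}\s^*\cI,d)$,
where $y$ is an equation of the exceptional divisor. Under product
with a line, we take the inverse image.

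\begin{definition}\label{formal}
A formal marked ideal $\fg$ at $a$ is a \emph{formal presentation} of
$\io$ if:
\begin{enumerate}
\item Its cosupport is the inverse image of $S_\io(a)$ in
$\Spec\wO_a$.
\item For every $\io$-admissible local blowing-up and every point $a'$
over $a$, we have $\io(a')=\io(a)$ precisely when $a'$ lies in the
cosupport of the transform of $\fg$.
\item Conditions (1) and (2) remain true after any finite sequence of
the following steps: passing to a point $a'$ as in (2) with
$\io(a')=\io(a)$, and passing to $(a,0)\in M\times\IA^1$. Here one need
consider only centres that have normal crossings with the exceptional
divisors and zero sections created in the sequence.
\end{enumerate}
We say that $\io$ is \emph{semicoherent} at a scheme point $x$ of a
level set $\{\io=\al\}$ if a single marked ideal on a neighbourhood
$W$ of $x$ induces a formal presentation at every point of
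$W\cap\{\io=\al\}$.
\end{definition}

\begin{remark}\label{convert}
A presentation in the sense of \cite[1.12]{BM03} consists of finitely
many pairs $(g,\mu_g)$ on a germ of a submanifold $N=\{z=0\}$. Taking
powers, we can assume that all $\mu_g$ equal an integer $d$. Complete
$z$ to a coordinate system, and extend each $g$ to $M$ so that its
$z$-derivatives of orders $1,\dots,d-1$ vanish on $N$. Let $\cI$ be
generated by these extensions and by $(z)^d$. Modulo $(z)^d$, the
extensions are independent of $z$, and this persists under the
transformations of \cite{BM03}. So $(\cI,d)$ is equivalent to the given
presentation, and it satisfies Definition \ref{formal}.
\end{remark}

\begin{hypotheses}\label{hyp}
\leavevmode
\begin{enumerate}
\item \emph{Semicontinuity.} Every point $a$ has a Zariski
neighbourhood on which $\io\leq\io(a)$, and $\io(a')\leq\io(\s(a'))$
for every $\io$-admissible local blowing-up $\s$.
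\item \emph{Stabilization.} The values of $\io$ satisfy the descending
chain condition.
\item $\io$ has a formal presentation at each point.
\end{enumerate}
\end{hypotheses}

Conditions (1) and (2) are those of \cite[Hypotheses 1.10]{BM03}.
Condition (3) is weaker than its counterpart there. We assume no
relation between the presentations at different points, no bound on
their markings, and no algebraicity. We also do not test by
``exceptional blowings-up''.

\subsection{The desingularization principle}
Consider a sequence of local blowings-up of an object,
\begin{equation}\label{seq}
\cdots\longrightarrow M_{j+1}\stackrel{\s_{j+1}}{\longrightarrow}M_j
\longrightarrow\cdots\longrightarrow M_0=M .
\end{equation}
Here $E_0$ is a collection of smooth hypersurfaces of $M$ with normal
crossings, the centre $C_j\subset M_j$ has normal crossings with $E_j$,
and $E_{j+1}$ consists of the strict transforms of the members of $E_j$
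and the new exceptional divisor. For $a\in M_j$, we write $E(a)$ for
the set of members of $E_j$ through $a$, and $a_i$ for the image of $a$
in ``year'' $i\leq j$.

\begin{theorem}\label{main}
Let $\io$ satisfy Hypotheses \ref{hyp}. Then there is a
lexicographically ordered invariant
\[
\inv(a)=\bigl(\io(a),-\la(a),s_1(a);\,\nu_2(a),s_2(a);\dots;
\nu_{t+1}(a)\bigr),
\]
where $\la(a)\in\{0,\dots,\dim M\}$ and $\nu_{t+1}(a)\in\{0,\infty\}$,
defined recursively over every sequence \eqref{seq} of
$\inv$-admissible local blowings-up, such that:
\begin{enumerate}
\item \emph{Semicontinuity.} $\inv$ is Zariski upper-semicontinuous,
and $\inv(a)\leq\inv(\s_j(a))$ for $a\in M_j$.
\item \emph{Stabilization.} $\inv$ is eventually constant along any
sequence of points $a_j\in M_j$ with $\s_{j+1}(a_{j+1})=a_j$.
\item \emph{Normal crossings.} $S_\inv(a)$ and $E(a)$ have only normal
crossings. If $\inv(a)$ ends with $\infty$, then $S_\inv(a)$ is smooth.
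If it ends with $0$, then each component $Z$ of $S_\inv(a)$ is cut out
of $S_\inv(a)$ by the members of $E(a)$ that contain $Z$.
\item \emph{Decrease.} Let $a'$ lie over $a$ in the local blowing-up of
a component of $S_\inv(a)$. If $\inv(a)$ ends with $\infty$, then
$\inv(a')<\inv(a)$. If it ends with $0$, then
\[
(\inv(a'),\mu(a'))<(\inv(a),\mu(a)).
\]
Here $\mu\geq1$ is a further rational invariant, whose denominator is
bounded along any sequence of points as in {\rm(2)} on which $\inv$ is
constant.
\item \emph{Invariance.} $\inv(a)$ depends only on the isomorphism
class of the germ of \eqref{seq} at $a_0,\dots,a_j$. If $\io$ is
everywhere semicoherent, then $\la\equiv0$, and the other entries are
those that \cite{BM03} obtains from a presentation of codimension zero.
\end{enumerate}
\end{theorem}

Properties (1)--(4) are the full conclusion of
\cite[Theorem 1.14]{BM03}. So the algorithm of \cite[\S1.6]{BM03}
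applies: a maximal value of $\io$ is eliminated by a canonical finite
sequence of $\io$-admissible blowings-up.

The idea of the proof is to refine $\io$ to an invariant $(\io,-\la)$
that does have semicoherent presentations. We first show that the
formal presentations at different points define a single function
$\vp$ on divisorial valuations (Section \ref{secval}). We then
construct a canonical marked ideal that is bounded above by $\vp$, and
equals $\vp$ over certain generic points (Section \ref{secapp}). The
bound makes all of its centres $\io$-admissible. The equality ensures
that, when it has been resolved, what remains of the stratum lies over
a subset of larger codimension. The entry $\la$ records this
codimension (Section \ref{secinv}).

\subsection{Equivalence of presentations}
Bierstone and Milman attach three classes to a presentation
$\underline{\mathcal H}=(N,\mathcal H,\cE)$ at $a$, where $\cE$ is a
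collection of exceptional divisors. The class
$[\underline{\mathcal H}]_{\rm(i,ii,iii)}$ is defined using all
sequences of admissible blowings-up, products with a line and
exceptional blowings-up. The class $[\underline{\mathcal H}]$ is
defined using only certain of these sequences. The semicoherent class
$[\![\underline{\mathcal H}]\!]$ requires the latter equivalence at all
nearby points of the cosupport. (See \cite[\S\S2.3, 2.5]{BM03}.) They
ask whether the last two classes coincide \cite[Remark 2.7]{BM03}.

\begin{theorem}\label{equiv}
$[\![\underline{\mathcal H}]\!]=[\underline{\mathcal H}]
=[\underline{\mathcal H}]_{\rm(i,ii,iii)}$.
\end{theorem}

Theorem \ref{crit} gives an algebraic description of this class.

\subsection{Earlier work}
The treatments of canonical desingularization in
\cite{EV,W05,Kol,BM08}, as well as the weighted algorithm of
\cite{ATW}, start from ideals given on open sets, so that semicoherence
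is built in. We use the inductive construction of \cite{BM03}, and
Hironaka's theorem \cite{H64}, as known results. The order of an ideal
and the Hilbert-Samuel function are known to be semicoherent, and for
them Theorem \ref{main} gives nothing new. We do not treat analytic
spaces.

Several of our tools come from elsewhere. Hironaka \cite{H03} showed
that the equivalence class of a marked ideal, without exceptional
blowings-up, is described by the integral closure of its differential
saturation; see also \cite{BGV}. Lemma \ref{arcs} is a version of this
result, and Theorem \ref{crit} is its logarithmic counterpart.
Blowing up along arcs goes back to Lejeune-Jalabert \cite{LJ}, and
computations like Lemma \ref{persist} appear in \cite{BEP}. Induction
on the codimension of the unresolved locus is Hironaka's method of
localization, made functorial by Temkin \cite{T}. The main new point
is Proposition \ref{approx}. It extends from a generic point a whole
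marked ideal, rather than one centre at a time. This is why we obtain
an invariant over \emph{all} admissible sequences.

\section{Formal presentations and valuations}\label{secval}

\subsection{Derivatives}
Let $\cD^k\cI$ denote the ideal generated by the derivatives of order
$\leq k$ of the elements of $\cI$. For a marked ideal $\fg=(\cI,d)$,
formal or not, put
\begin{equation}\label{Delta}
\Delta\fg:=\Bigl(\,\sum_{k=0}^{d-1}(\cD^k\cI)^{d!/(d-k)},\ d!\Bigr).
\end{equation}
Then $v(\Delta\fg)=\min_k v(\cD^k\cI)/(d-k)$, and the zero set of the
ideal of $\Delta\fg$ is the cosupport of $\fg$. The operation $\Delta$
commutes with product with a line.

We call two marked ideals \emph{interchangeable} if they have the same
cosupport after every sequence of products with a line and local
blowings-up with centres in the cosupport. No normal crossings
condition is imposed here. By Giraud's formulas for the transforms of
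derivatives (\cite{Gi}, \cite[Lemma 5.1]{BM03}), $\fg$ and $\Delta\fg$
are interchangeable. We call $(\cI,d)$ and $(\cJ,e)$ \emph{integrally
equivalent} if $\cI^e$ and $\cJ^d$ have the same integral closure.
Integrally equivalent marked ideals are clearly interchangeable.

Let $F\subset\Gamma$ be submanifolds, or smooth formal germs, where $F$
has codimension one in $\Gamma$. Put $F_0:=F$. Recursively, blow up
$F_i$, and let $F_{i+1}$ be the intersection of the exceptional divisor
with the strict transform of $\Gamma$. Each $F_i$ maps isomorphically
to $F$.

\begin{lemma}\label{persist}
Let $k\geq1$. Then $F_0,\dots,F_{k-1}$ lie in the cosupports of the
successive transforms of $\fg$ if and only if
$\ord_F(\Delta\fg|_\Gamma)\geq k$.
\end{lemma}

\begin{proof}
Choose formal coordinates $(\xi,u,w)$ such that $\Gamma=\{\xi=0\}$ and
$F=\{\xi=u=0\}$. After $i$ blowings-up, an element
$g=\sum g_\beta(u,w)\xi^\beta$ of $\cI$ becomes
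$\sum u^{i(|\beta|-d)}g_\beta\xi^\beta$. This has order $\geq d$ along
$F_i$ if and only if $\ord_u g_\beta\geq(i+1)(d-|\beta|)$ for all
$|\beta|<d$. So the first condition of the lemma says that
\begin{equation}\label{coef}
\ord_u g_\beta\geq k(d-|\beta|),\qquad g\in\cI,\ |\beta|<d .
\end{equation}
The ideal $\cD^m\cI|_\Gamma$ is generated by the derivatives of order
$\leq m-|\beta|$ of the $g_\beta$. Hence the second condition implies
\eqref{coef}. Conversely, if \eqref{coef} holds, these derivatives have
order at least $k(d-|\beta|)-(m-|\beta|)\geq k(d-m)$.
\end{proof}

A \emph{point test} at $a$ is a product with a line followed by a
finite sequence of blowings-up of points. The first point is $(a,0)$,
and each of the others lies over the preceding one. A formal marked
ideal \emph{passes} the test if these points lie in the cosupports of
its transforms. An \emph{arc} at $a$ is a local homomorphism
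$\gamma:\wO_a\to\IK[\![t]\!]$ of $\IK$-algebras.

\begin{lemma}\label{arcs}
The point tests passed by $\fg$ determine $\ord_\gamma\Delta\fg$, for
every arc $\gamma$. They therefore determine $\Delta\fg$ up to integral
equivalence. Two formal marked ideals that pass the same point tests
are interchangeable.
\end{lemma}

\begin{proof}
Apply Lemma \ref{persist} to the graph $\Gamma$ of $\gamma(t^N)$ and
its closed point $F$. This determines the integral part of
$N\ord_\gamma\Delta\fg$, for every $N$. Orders along arcs determine
integral closure. (An integrally closed ideal of $\wO_a$ is an
intersection of integrally closed ideals of finite colength. For the
latter, take general arcs transverse to the exceptional divisors of a
log resolution.) The last assertion follows.
\end{proof}

From now until the end of Section \ref{secinv}, $\io$ satisfies
Hypotheses \ref{hyp}.

\begin{corollary}\label{stable}
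Let $\fg$ be a formal presentation of $\io$ at $a$. Its transform by
an $\io$-admissible local blowing-up is a formal presentation at each
$a'$ over $a$ with $\io(a')=\io(a)$. Its inverse image on
$M\times\IA^1$ is a formal presentation at each point over $a$.
\end{corollary}

\begin{proof}
A point has normal crossings with any normal crossings divisor. So, by
Definition \ref{formal}(3), the transform of $\fg$ passes the same
point tests as a formal presentation at $a'$. The latter exists by
hypothesis, and the two are interchangeable by Lemma \ref{arcs}. The
same argument applies at $(a,0)$, and then, by translation, at the
other points over $a$.
\end{proof}

In particular, we can disregard the normal crossings condition in
Definition \ref{formal}.

\subsection{The function $\vp$}\label{phi}
Fix a value $\al$. In this subsection, $M$ is irreducible and
$\io\leq\al$ on $M$, so that $S:=\{\io=\al\}$ is closed. We assume that
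$S\neq M$. For $b\in S$, put $\fa_b:=\Delta\fg_b$, where $\fg_b$ is a
formal presentation at $b$. For $b\notin S$, let $\fa_b$ be the unit
ideal. By Lemma \ref{arcs}, $\fa_b$ is well defined up to integral
equivalence. For $b\in S$, it is itself a formal presentation. In all
cases, the zero set of its ideal is the inverse image of $S$.

\begin{proposition}\label{constant}
Let $f:Y\to M$ be a birational morphism of manifolds, and let
$F\subset Y$ be a smooth irreducible divisor. Then the order of
$\fa_{f(p)}\wO_{Y,p}$ along $F$ is finite, and is independent of the
point $p\in F$.
\end{proposition}

\begin{proof}
The ideal of $\fa_b$ contains a power of the ideal of $S$. So the order
is finite, and it is zero for every $p$ if $f(F)\not\subset S$. Assume
that $f(F)\subset S$. Since $F$ is irreducible, we can assume that $Y$
is affine and that $F=\{u=0\}$.

Given $N\geq1$, let $Y_N\subset Y\times\IA^1$ be the manifold
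$\{u=s^N\}$, and identify $F$ with $\{s=0\}$. Embed $Y_N$ in some
$\IA^r$, and let $\Gamma\subset M\times\IA^r$ be the graph of
$Y_N\to M$. By Corollary \ref{stable}, $\io$ is locally constant on
$S\times\IA^r$. So it has a constant value $\al'$ on
$F\subset\Gamma$.

Form $F_0,F_1,\dots$ as above. If $\io\equiv\al'$ on
$F_0,\dots,F_{k-1}$, then $\{\io=\al'\}\cap F_k$ is closed in $F_k$. It
is therefore all of $F_k$ if and only if it contains the formal germ of
$F_k$ at the point over $p$. By Corollary \ref{stable} and Lemma
\ref{persist}, the first index $k$ for which $\io\not\equiv\al'$ on
$F_k$ is the integral part of $N$ times the order in question. This
index does not depend on $p$, and $N$ is arbitrary.
\end{proof}

From now on, a \emph{valuation} means a divisorial valuation
$v=\ord_F$ with centre on $M$. We denote the order in Proposition
\ref{constant} by $\vp(v)$. It depends only on $v$, because any two
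models are isomorphic near a general point of $F$. The formation of
$\vp$ commutes with restriction to open subsets. We have $\vp(v)>0$ if
and only if $v$ is centred in $S$. We say that $v$ \emph{passes
through} a point $b$ if $b$ lies in the closure of its centre.

Let $M'\to M$ be a composite of local blowings-up. Its
\emph{accumulated divisor} $D$ is the sum of the total transforms on
$M'$ of all the exceptional divisors. The transform of a marked ideal
$\fg$ then has value $v(\fg)-v(D)$ at $v$.

\begin{corollary}\label{strata}
Suppose that $\io\equiv\al$ on each centre of $M'\to M$. Let
$Z\subsetneq M'$ be an irreducible closed subset, and let $v=\ord_Z$.
Then $\io\equiv\al$ on $Z$ if and only if $\vp(v)\geq v(D)+1$.
\end{corollary}

\begin{proof}
Let $p$ be a smooth point of $Z$, with image $b\in M$. If $b\notin S$,
both conditions fail. Otherwise, by Corollary \ref{stable}, the
cosupport of the transform of $\fa_b$ at $p$ is the formal germ of
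$\{\io=\al\}$, which may be empty. The order of this transform along
$Z$ is $\vp(v)-v(D)$.
\end{proof}

\begin{lemma}\label{contain}
Let $b\in M$, write $\fa_b=(\cA,e)$, and let $N$ be a multiple of $e$.
Let $\cI\subset\cO_M$ be the ideal defined by finitely many conditions
$w(g)\geq n_w$, where the $w$ are valuations. Suppose that
$n_w\leq N\vp(w)$ whenever $w$ passes through $b$. Then
$v(\cI)\leq N\vp(v)$ for every valuation $v$ passing through $b$.
\end{lemma}

\begin{proof}
Realize $w$ as $\ord_F$, where $f:Y\to M$ is proper and $Y$, $F$ are
smooth. Every component of $F\times_M\Spec\wO_b$ contains a point of
the fibre over $b$. By Proposition \ref{constant}, $\cA^{N/e}$ has
order $N\vp(w)$ along each of these components. By flat base change,
$\cA^{N/e}$ lies in the extension to $\wO_b$ of the ideal
$f_*\cO_Y(-\lceil n_w\rceil F)$. Flat extension commutes with finite
intersections, so $\cA^{N/e}\subset\cI\wO_b$. Now realize $v$ in the
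same way, and compute orders at a point over $b$.
\end{proof}

\section{Approximation by a marked ideal}\label{secapp}

We keep the notation of \S\ref{phi}. Recall that a nonzero ideal $\cI$
has finitely many \emph{Rees valuations} $w$. These are divisorial,
and the integral closure of $\cI^k$ is defined by the conditions
$w(g)\geq kw(\cI)$, for every $k$. This description commutes with
localization \cite[Chapter 10]{HS}.

\begin{definition}\label{alg}
Let $V$ be a set of scheme points of $S$. We say that $\vp$ is
\emph{algebraic on $V$} if $V$ is a finite union of sets
$S\cap\Spec R$ of the following kind: $R$ is a localization of the
coordinate ring of an affine open subset of $M$, and there is a marked
ideal $\fc$ of $R$ such that $\vp(v)=v(\fc)$ for all $v$ centred in
$\Spec R$.
\end{definition}

\subsection{Canonical extension}

\begin{proposition}\label{approx}
Suppose that $\vp$ is algebraic on $V$. Then $\vp$ and $V$ determine a
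marked ideal $\fb$ on $M$, up to integral equivalence, such that:
\begin{enumerate}
\item $v(\fb)\leq\vp(v)$ for every valuation $v$.
\item $v(\fb)=\vp(v)$ if $v$ is centred in $V$.
\item The cosupport of $\fb$ is the closure $\overline V$.
\end{enumerate}
The construction commutes with isomorphisms and with restriction to
open subsets.
\end{proposition}

\begin{proof}
For a marked ideal $(\cI,d)$ on $M$ with $\cI\neq0$, call $v$
\emph{bad} if $v(\cI)>d\vp(v)$. Let $B(\cI,d)$ be the set of points
through which a bad valuation passes. Suppose that no bad Rees
valuation of $\cI$ passes through $b$. Apply Lemma \ref{contain} to the
integral closure of $\cI^e$, with $N=de$. It shows that
$b\notin B(\cI,d)$. Thus $B(\cI,d)$ is the union of the closures of the
centres of the bad Rees valuations. In particular, it is closed.

We define ideals $\cI_k$ and closed sets $B_k:=B(\cI_k,k!)$
recursively, for $k\geq1$, starting from $B_0:=M$. Let $\cI_k$ be the
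sheaf of functions $g$ such that
\begin{align}
v(g)&\geq k!\,\vp(v), &&\text{for all $v$ centred in $V$},\label{c1}\\
v(g)&\geq k\,v(\cI_{k-1}), &&\text{for all $v$ centred outside
$B_{k-1}$}.\label{c2}
\end{align}
(On an open set, we impose the conditions for the valuations centred in
that set.) It suffices to impose \eqref{c1} for the Rees valuations of
the marked ideals $\fc$ of Definition \ref{alg}. It suffices to impose
\eqref{c2} for the Rees valuations of $\cI_{k-1}$ that are centred
outside $B_{k-1}$. So $\cI_k$ is a nonzero coherent ideal, defined by
finitely many valuations.

Outside $B_{k-1}$, condition \eqref{c2} implies \eqref{c1}, so $\cI_k$
is the integral closure of $\cI_{k-1}^k$ there. Hence $(\cI_k,k!)$ and
$(\cI_{k-1},(k-1)!)$ are integrally equivalent outside $B_{k-1}$, and
$B_k\subset B_{k-1}$.

A valuation centred outside $B_{k-1}$ is not bad for
$(\cI_{k-1},(k-1)!)$. So the right-hand sides of both \eqref{c1} and
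\eqref{c2} are at most $k!\,\vp(v)$. By Lemma \ref{contain}, a given
point $b$ lies outside $B_k$ as soon as the marking of $\fa_b$ divides
$k!$. Therefore $\bigcap B_k=\emptyset$. Since $M$ is Noetherian,
$B_k=\emptyset$ for large $k$.

Put $\fb:=(\cI_k,k!)$ for such $k$. Its integral equivalence class does
not depend on $k$, and (1) and (2) hold. Outside $\overline V$, all the
$\cI_k$ are the unit ideal. If $x\in V$, then
$\ord_x\fb=\vp(\ord_x)\geq1$, by Corollary \ref{strata}. This gives
(3). The last assertion holds for each $\cI_k$, hence for $\fb$.
\end{proof}

\subsection{Algebraicity over a generic point}

\begin{proposition}\label{generic}
Let $\pi:U\to M$ be a composite of local blowings-up and open
inclusions, with $\io\equiv\al$ on each centre. Let $S_U$ and $\vp_U$
denote the analogues of $S$ and $\vp$ on $U$. Let $\eta$ be a scheme
point of $S$ such that no scheme point of $S_U$ maps to a proper
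generization of $\eta$. Then $\vp_U$ is algebraic on
$S_U\cap\pi^{-1}(\eta)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We first realize $U$ as an open subset of an object
$M'$, where $M'\to M$ is a composite of \emph{global} blowings-up with
centres in $\{\io=\al\}$. Suppose this has been done up to some stage,
and let $C$ be the next centre, which is closed in an open subset.
Desingularize the closure of $C$ by blowing up smooth centres in the
singular loci of its successive strict transforms \cite{H64}. These
strict transforms are closures of $C$, so they lie in the closed sets
$\{\io=\al\}$. The centres miss the open subset. Then blow up the last
strict transform.

\emph{Step 2.} Choose a point $b$ in the closure of $\eta$, and put
$\widehat M:=M'\times_M\Spec\wO_b$. All closed points of $\widehat M$
lie over $b$, and their completed local rings are those of $M'$. The
transform of $\fg_b$ is a coherent marked ideal on $\widehat M$.

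Local vector fields of $M'$ act on $\cO_{\widehat M}$: a vector field
$\delta$ acts on $\wO_b$ as $\sum\delta(x_i)\,\partial/\partial x_i$,
where the $x_i$ are coordinates at $b$. So we can apply $\Delta$ to the
transform of $\fg_b$. We obtain a coherent marked ideal $(\cA,e)$ on
$\widehat M$. By Corollary \ref{stable}, its completion at each closed
point $p$ is $\fa_p$, up to integral equivalence. It follows that:
\begin{enumerate}
\item[(a)] The zero set of $\cA$ is the inverse image of
$\{\io=\al\}\subset M'$.
\item[(b)] Let $v=\ord_F$ be centred in $U$, where $Y\to M'$ is proper
and $Y$, $F$ are smooth. Then $\cA$ has order $e\vp_U(v)$ along every
component of $F\times_M\Spec\wO_b$.
\end{enumerate}
Indeed, both assertions can be checked at closed points, and (b) then
follows from Proposition \ref{constant}.

\emph{Step 3.} Put $A:=\cO_{M,\eta}$, with maximal ideal $\fp$, and put
$A^*:=A\otimes_{\cO_{M,b}}\wO_b$. Then $A^*$ is faithfully flat over
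$A$. Cover $U\times_M\Spec A$ by finitely many affine schemes $\Spec R$
obtained by localizing affine open subsets of $U$. Fix one of them, put
$R^*:=R\otimes_AA^*$, and regard $\cA$ as an ideal of $R^*$. By (a) and
the assumption on $\eta$, we have $\fp^qR^*\subset\cA$ for some $q$.

The module $A^*/\fp^qA^*$ is flat over the Artinian local ring
$A/\fp^q$, so it is free. Hence $R^*/\fp^qR^*$ is free over
$R/\fp^qR$. Let $\cC\subset R$ be generated by $\fp^q$ and by the
coefficients, with respect to a basis, of the elements of
$\cA/\fp^qR^*$. Then $\cC$ is the smallest ideal of $R$ such that
$\cA\subset\cC R^*$. (Any such ideal contains $\fp^q$, by faithful
flatness.)

Let $v$ be centred in $\Spec R$. By (b) and the inclusion
$\cA\subset\cC R^*$, we have $v(\cC)\leq e\vp_U(v)$. On the other hand,
let $\fq:=\{g\in R:\ v(g)\geq e\vp_U(v)\}$. By (b) and flat base
change, $\cA\subset\fq R^*$. Hence $\cC\subset\fq$. Thus
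$\vp_U(v)=v(\fc)$, where $\fc:=(\cC,e)$. Finally, the sets
$S_U\cap\Spec R$ have union $S_U\cap\pi^{-1}(\eta)$, again by the
assumption on $\eta$.
\end{proof}

\section{The invariant and the desingularization principle}\label{secinv}

\subsection{The semicoherent case}
We use the theorem of Bierstone and Milman in the following form.

\begin{theorem}[\cite{BM03}]\label{BM}
Let $\kappa$ be a function defined recursively over sequences
\eqref{seq} of $\kappa$-admissible local blowings-up, and satisfying
Hypotheses \ref{hyp}{\rm(1)} and {\rm(2)}. Suppose that a germ of a
marked ideal $\fb(a)$ is given at each $a\in M_j$, up to integral
equivalence, such that:
\begin{enumerate}
\item[(A)] The cosupport of $\fb(a)$ is $S_\kappa(a)$, and $\fb(a)$
induces $\fb(x)$ at all nearby points $x$ of this set.
\item[(B)] For $a'\in M_{j+1}$ over $a$, we have $\kappa(a')=\kappa(a)$
if and only if $a'$ lies in the cosupport of the transform of $\fb(a)$.
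In this case, $\fb(a')$ is the transform.
\end{enumerate}
Then $\kappa$ extends to an invariant
$(\kappa,s_1;\nu_2,s_2;\dots;\nu_{t+1})$ with properties {\rm(1)--(4)}
of Theorem \ref{main}. It depends only on the germs of these data and
of the $E_j$.
\end{theorem}

This is what is proved in \cite[\S\S3.2, 3.3]{BM03}, starting from a
presentation of codimension zero as in \cite[Remark 6.2]{BM03}. The
initial invariant enters the construction only through (A) and (B), and
it may depend on the history; see \cite[Remark 3.5 and proof of Theorem
6.8]{BM03}. It remains for us to construct $\kappa=(\io,-\la)$ and the
$\fb(a)$.

\subsection{Codimension in the year of birth}
By Hypotheses \ref{hyp}(1) and (2), $\io$ is constant on a dense open
subset of any irreducible closed set. We extend $\io$ to scheme points
using this generic value.

Consider an $\io$-admissible sequence \eqref{seq}. For a scheme point
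$x\in M_j$, put $c_0(x):=0$ if $\io$ is semicoherent at $x$, and
$c_0(x):=\dim\cO_{M_j,x}$ otherwise. Let $i$ be the \emph{year of
birth} of $\io(x)$, i.e., the least $i$ such that $\io(x_i)=\io(x)$.
Define
\[
c(x):=c_0(x_i).
\]
Thus $c(x)=c(\s_j(x))$ whenever $\io(x)=\io(\s_j(x))$.

For a point $a\in M_j$, let $l(a)$ be the least value of $c$ at the
generic points of the components of $S_\io(a)$.

\begin{lemma}\label{level}
Let $U$ be a sufficiently small neighbourhood of $a\in M_j$, and put
$S:=U\cap\{\io=\io(a)\}$. Then $c$ does not decrease under
specialization in $S$, and $c\geq l(a)$ on $S$. If $S\neq U$, then
$\vp$ is algebraic on
\[
V:=\{x\in S:\ c(x)=l(a)\}.
\]
\end{lemma}

\begin{proof}
Put $\al=\io(a)$, and let $i$ be its year of birth. We choose $U$ so
that all components of $S$ pass through $a$, and so that the following
hold for every scheme point $x\in U$ and every $k<j$:
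\begin{equation}\label{near}
\io(x_k)\leq\io(a_k);\qquad
\begin{array}{l}
\text{if $x_k\in C_k$, then $a_k$ lies in the}\\
\text{same component of $C_k$.}
\end{array}
\end{equation}
Let $x\in S$. Then $\io(x_i)=\al$. If $k<i$ and $x_k\in C_k$, then
$\io(x_k)=\io(a_k)>\al$. So the blowings-up between the year of birth
of $\io(x)$ and year $i$ are isomorphisms at the images of $x$.
Therefore
\[
c(x)=c_0(x_i),\qquad x\in S .
\]
Semicoherence is an open condition on a level set, so the first two
assertions follow.

Suppose that $l(a)=0$. Then $V$ is open in $S$, and $\io$ is
semicoherent on $V$, by Corollary \ref{stable}. We can cover $V$ by
finitely many affine open sets $W$ with $S\cap W\subset V$, each
carrying a marked ideal $\fg$ with cosupport $S\cap W$ that presents
$\io$ there. Then $\vp(v)=v(\Delta\fg)$ on $W$.

Suppose that $l(a)>0$. Then $c(x)$ is the codimension of $x_i$, for all
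$x\in S$. So $V$ is the part of $S$ lying over finitely many scheme
points $\eta\in M_i$ of codimension $l(a)$; these are the images of the
generic points of $S$ that belong to $V$. No scheme point of $S$ maps
to a proper generization of such an $\eta$. Near $a_i,\dots,a_{j-1}$,
we have $\io\equiv\al$ on the centres. So Proposition \ref{generic}
applies.
\end{proof}

Let $\fb_0(a)$ denote the germ at $a$ of the marked ideal given by
Lemma \ref{level} and Proposition \ref{approx}. (If $S=U$, we take the
zero ideal. In this case $\io$ stays constant over $U$ in all later
years, and the assertions below are trivial.) The construction is
local. So, by Proposition \ref{approx}(3), for points $x\in S$ near $a$
we have:
\begin{equation}\label{fresh}
\begin{array}{l}
l(x)\geq l(a),\text{ with equality exactly on the cosupport of }
\fb_0(a);\\
\text{in the case of equality, $\fb_0(a)$ induces $\fb_0(x)$.}
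\end{array}
\end{equation}

\subsection{Definition of the refined invariant}
We define $\la(a)$, $\fb(a)$ and $\kappa(a):=(\io(a),-\la(a))$ for
$a\in M_j$ by recursion on $j$, assuming that the previous centres are
$\kappa$-admissible.
\begin{enumerate}
\item Suppose that $j>0$ and that $a$ lies in the cosupport of the
transform of $\fb(a_{j-1})$. Then we let $\fb(a)$ be this transform,
and put $\la(a):=\la(a_{j-1})$.
\item Otherwise, we call $a$ \emph{new}, and put $\la(a):=l(a)$ and
$\fb(a):=\fb_0(a)$.
\end{enumerate}
The transform in (1) makes sense provided that (A) holds in year $j-1$.

\subsection{Proof of Theorem \ref{main}}
Since $\la$ takes values in $\{0,\dots,\dim M\}$, the function $\kappa$
satisfies the descending chain condition. We prove its semicontinuity,
together with (A) and (B), by induction on the year.

\smallskip
\emph{Infinitesimal semicontinuity and} (B). Let $a\in M_j$, $j>0$. Let
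$k<j$ be the last year before $j$ in which $a_k$ is new. The transform
$\fb'$ of $\fb(a_{j-1})$ is then the iterated transform of
$\fb_0(a_k)$. Let $\vp$ and $V$ be the data at $a_k$, and let $D$ be
the accumulated divisor of $M_j\to M_k$ near $a$. Consider an
irreducible closed set $Z$ through $a$, and put $v=\ord_Z$. Then
\begin{align}
Z\text{ lies in the cosupport of }\fb'
&\iff v(\fb_0(a_k))\geq v(D)+1,\label{e1}\\
\io\equiv\io(a_k)\text{ on }Z
&\iff \vp(v)\geq v(D)+1,\label{e2}
\end{align}
as germs at $a$. The second equivalence is Corollary \ref{strata}.

Suppose that $a$ lies in the cosupport of $\fb'$. Take $Z=\{a\}$ and
use Proposition \ref{approx}(1). We get $\io(a)=\io(a_k)$, so that
$\kappa(a)=\kappa(a_{j-1})$.

Suppose that $a$ is new. We claim that $\kappa(a)<\kappa(a_{j-1})$. We
can assume that $\io(a)=\io(a_k)$. Let $Z$ be a component of
$S_\io(a)$, with generic point $x$. Then $c(x)=c(x_k)\geq l(a_k)$. If
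equality held, $v$ would be centred in $V$. By Proposition
\ref{approx}(2), \eqref{e1} and \eqref{e2}, the cosupport of $\fb'$
would then contain $Z$, hence $a$. This is a contradiction. So
$\la(a)=l(a)>l(a_k)=\la(a_{j-1})$, as claimed.

\smallskip
\emph{Zariski semicontinuity and} (A). First suppose that $a$ is not
new. For $x$ near $a$,
\[
\kappa(x)\leq\kappa(x_{j-1})\leq\kappa(a_{j-1})=\kappa(a).
\]
The cosupport of $\fb'$ lies over that of $\fb(a_{j-1})$. So, by (A) in
year $j-1$ and by (B), equality holds throughout exactly when $x$ lies
in the cosupport of $\fb'=\fb(a)$. In this case $\fb(a)$ induces
$\fb(x)$.

Now suppose that $a$ is new. We claim that, for $x$ near $a$,
\begin{equation}\label{untouched}
\text{if $k<j$ and $x_k\in C_k$, then }\kappa(x_k)\neq\kappa(x).
\end{equation}
Indeed, $x_k$ and $a_k$ then lie in the same component of $C_k$, as in
\eqref{near}. Hence
\[
\kappa(x_k)=\kappa(a_k)\geq\kappa(a_{j-1})\geq\kappa(x_{j-1})
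\geq\kappa(x).
\]
If equality held throughout, then $x$ would lie in the cosupport of
$\fb'$. But this is a closed set that does not contain $a$. This proves
\eqref{untouched}.

Let $k\leq j$ be the last year in which $x_k$ is new. By
\eqref{untouched}, $M_j\to M_k$ is an isomorphism near $x$. This
isomorphism preserves $\io$, $\vp$ and $c$. Therefore $\la(x)=l(x)$ and
$\fb(x)=\fb_0(x)$, for all $x$ near $a$. The semicontinuity of $\kappa$
at $a$, and (A), now follow from \eqref{fresh}.

\smallskip
Theorem \ref{BM} gives properties (1)--(4). No choices were made, and
all constructions are local, so the first assertion of (5) holds. If
$\io$ is everywhere semicoherent, then $c\equiv0$ and $V=S$. Hence
$\la\equiv0$, and $\fb_0(a)$ is integrally equivalent to $\Delta\fg$,
where $\fg$ is any presentation at $a$. In the year of birth, when
there are no new exceptional divisors, $\fg$ and $\Delta\fg$ are
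equivalent in the sense of \cite[Corollary 5.10]{BM03}. This gives the
second assertion of (5). \qed

\section{Examples}

In the following examples, an object is a manifold with one or two
real divisors $R$. We allow infinitely many components, provided that
only finitely many pass through each point. The transform of $R$ by a
local blowing-up with exceptional divisor $F$ is $\s^*R-F$. Let $S$ be
the set of points where each of the given divisors has order $\geq1$,
and let $\io$ be the characteristic function of $S$. We take the class
of all objects obtained from the initial one by the allowed operations.

We first observe that, if $R$ is effective at $a$ and $\ord_aR<1$, then
every transform of $R$ has order $<1$ at every point $a'$ over $a$. To
see this, let $\delta$ be an equation of the accumulated divisor $D$.
For a vector field $\partial$ at $a$, the lift of $\delta\partial$ is
regular. So each differentiation of a function $g$ lowers the order of
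its inverse image at $a'$ by at most $1+\ord_{a'}D$. Some derivative of
order $\ord_ag$ is a unit, and therefore
\[
\ord_{a'}g\leq(\ord_ag)(1+\ord_{a'}D).
\]
The observation follows. Thus $\io$ never increases, and blowings-up
with centres outside $S$ have no effect on $S$. We can therefore delete
such centres, and assume that all the divisors $R$ are effective.

\begin{example}[Presentations that are nowhere semicoherent]\label{ex1}
On $\IA^2$, take
\[
R=\dv(y)+\tfrac12\sum_{k\in\IZ}\dv(x-k).
\]
On any object of the class, $R=Q+\frac12\sum\dv(x-k)$, where
$Q=\dv(y)-D$ has integer coefficients. By generic smoothness, there is
a finite set $K\subset\IZ$ such that, for $k\notin K$, the divisor
$\dv(x-k)$ is smooth and has no component in common with $Q$. Put
\[
R_K:=Q+\tfrac12\sum_{k\in K}\dv(x-k).
\]
Then $R_K$ is effective. At a point where $R$ and $R_K$ have different
orders, the order of $R_K$ is an integer, and the difference is
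$\frac12$. Hence $S=\{\ord R_K\geq1\}$, so that $S$ is closed.

Let $a\in S$. If $x(a)\in\IZ$, we can assume that $x(a)\in K$. Let $g$
be an equation of $2R_K$ at $a$. Then $(g,2)$ has cosupport
$S_\io(a)$, and its formation commutes with transforms. So it is a
presentation at $a$, by a regular function. Outside $S$, the zero ideal
is a presentation. Thus $\io$ satisfies Hypotheses \ref{hyp}.

In year zero, $S$ is the $x$-axis. The order of the presentation is
$3/2$ at the points $(k,0)$, $k\in\IZ$, and is $1$ at the other points
of $S$. This order does not depend on the presentation $\fg$, since it
is the minimum of $\ord_\gamma\Delta\fg$ over all arcs. It is not
constant on any nonempty open subset of $S$. So $\io$ is semicoherent
at no point of $S$, and the first residual multiplicity of \cite{BM03}
is not semicontinuous. Our construction gives $\la=1$ and $\fb=(y,1)$.
\end{example}

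\begin{example}[Finiteness cannot be omitted]\label{ex2}
Let $\theta\in(0,1)$ be irrational. On $\IA^2$, take
\[
R_1=\frac1\theta\dv(x),\qquad R_2=\frac1{1-\theta}\dv(y).
\]
Then $\io$ satisfies Hypotheses \ref{hyp}(1) and (2). It also has an
infinite presentation, which is algebraic and global. Namely, on every
object of the class, $S$ is the intersection of the cosupports of the
transforms of the marked ideals
\[
(x^m,d),\quad d/m<\theta,\qquad\text{and}\qquad
(y^m,d),\quad d/m<1-\theta .
\]
We claim that no sequence of $\io$-admissible blowings-up eliminates
$S$.

Say that a point is of \emph{type $(p,q)$} if, near it, $R_1$ and $R_2$
are supported on two transverse smooth curves, with coefficients
\[
R_1:\ \Bigl(1+\frac p\theta,\ 1-\frac q\theta\Bigr),\qquad
R_2:\ \Bigl(1-\frac p{1-\theta},\ 1+\frac q{1-\theta}\Bigr),
\]
where $0<p\leq1-\theta$, $0<q\leq\theta$, and $p/q$ is irrational. The
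origin is of type $(1-\theta,\theta)$. A point of type $(p,q)$ belongs
to $S$, but neither curve is contained in $S$. So the point is the only
admissible centre that contains it. When we blow it up, the exceptional
curve has coefficients $1+(p-q)/\theta$ in $R_1$ and
$1-(p-q)/(1-\theta)$ in $R_2$. This curve therefore contains a point of
type $(p-q,q)$ if $p>q$, or of type $(p,q-p)$ if $p<q$. The claim
follows.

Along the resulting infinite sequence of points, properties (2) and (4)
of Theorem \ref{main} contradict each other. So the desingularization
principle fails for infinite presentations. (In terms of Hironaka's
polyhedra game, the example shows that Spivakovsky's solution
\cite{Sp} does not extend to irrational vertices.)
\end{example}

\begin{remark}
Both examples can be realized by local invariants of an ideal under
weak transform. Let $P$ be a product of three projective curves of
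distinct genera $\geq3$, each without nontrivial automorphisms. Let
$M\subset P$ be an open set with \'etale coordinates $(x,y,z)$, and let
$\cJ=(z)$. Place the divisors above on the surface $N=\{z=0\}$. Define
$\io$ to be $2$ on $S$, to be $1$ on the rest of the strict transform
$N'$ of $N$, and to be $0$ elsewhere.

Since $P$ contains no rational curves and has no nontrivial
automorphisms, every isomorphism between open subsets of objects of the
class commutes with the projections to $P$. The projection determines
$x$, $y$, $z$, and also $D=(\dv(z)-N')|_{N'}$. It therefore determines
$\io$.
\end{remark}

\section{Equivalence of presentations}

Let $\underline{\mathcal H}=(N,\mathcal H,\cE)$ be a presentation at
$a$, in the sense of \cite[\S2.1]{BM03}. We replace it by a marked ideal
$\fg=(\cI,d)$ as in Remark \ref{convert}, using coordinates that
include equations $x_H$ of the $H\in\cE$. An exceptional blowing-up
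involves only the variables $x_H$, and acts on $\cI$ by inverse image.
So $\underline{\mathcal H}$ and $\fg$ are equivalent with respect to
all three types of transformation, at all nearby points of the
cosupport.

Let $\cD_\cE\cI$ be generated by $\cI$ and its derivatives along vector
fields tangent to every $H\in\cE$. Define $\Delta_\cE\fg$ by
\eqref{Delta}, with $\cD_\cE^k$ in place of $\cD^k$. The following
result contains Theorem \ref{equiv}.

\begin{theorem}\label{crit}
Let $\fg_1$ and $\fg_2$ correspond to two presentations at $a$ with the
same $\cE$. Then the following conditions are equivalent:
\begin{enumerate}
\item The presentations are equivalent at $a$, in the sense of
\cite[Definition 2.2]{BM03}.
\item $\Delta_\cE\fg_1$ and $\Delta_\cE\fg_2$ are integrally equivalent
at $a$.
\item At every point of the cosupport near $a$, the presentations are
equivalent with respect to all sequences of admissible blowings-up,
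products with a line and exceptional blowings-up.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly, (3) implies (1). Integral equivalence at $a$ holds also in a
neighbourhood of $a$, and is preserved by all three types of
transformation. Moreover, $\fg$ and $\Delta_\cE\fg$ are equivalent with
respect to these transformations, by \cite[Corollary 5.10]{BM03}. So
(2) implies (3).

Assume (1). We have to show that
$\ord_\gamma\Delta_\cE\fg_1=\ord_\gamma\Delta_\cE\fg_2$ for every arc
$\gamma$ at $a$. By approximation, we can assume that
$k_H:=\ord_\gamma x_H$ is finite, for all $H\in\cE$.

For each $H$ in turn, take the product with a line, with coordinate
$t_H$, and perform $k_H-1$ exceptional blowings-up, staying on the
strict transform of $H$. This sequence is allowed by
\cite[Definition 2.2]{BM03}. Its composite $\psi$ is given by
\[
x_H=t_H^{\,k_H-1}x_H' ,\qquad H\in\cE .
\]
The new collection $\cE'$ consists of the hypersurfaces $\{t_H=0\}$ and
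$\{x'_H=0\}$. Lift $\gamma$ to an arc $\gamma'$ by setting every
$t_H=t$. Then each member of $\cE'$ has order $1$ along $\gamma'$.

Let $\fg=(\cI,d)$ be either of the two marked ideals. On inverse images
of functions, $x_H'\partial/\partial x_H'$ acts as
$x_H\partial/\partial x_H$, and $t_H\partial/\partial t_H$ acts as
$(k_H-1)\,x_H\partial/\partial x_H$. Hence
\[
\cD_{\cE'}^k\psi^*\cI=\psi^*\cD_\cE^k\cI .
\]
An ordinary partial derivative of order $\leq k$ becomes logarithmic
when multiplied by a monomial of degree $\leq k$ in the $t_H$ and
$x_H'$. Therefore
\[
\ord_\gamma\cD_\cE^k\cI-k\ \leq\ \ord_{\gamma'}\cD^k\psi^*\cI\ \leq\
\ord_\gamma\cD_\cE^k\cI ,
\]
and consequently
\[
\ord_\gamma\Delta_\cE\fg-d\ \leq\ \ord_{\gamma'}\Delta(\psi^*\fg)\
\leq\ \ord_\gamma\Delta_\cE\fg .
\]
By (1), $\psi^*\fg_1$ and $\psi^*\fg_2$ pass the same point tests. By
Lemma \ref{arcs}, the middle term is the same for both. So
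$\ord_\gamma\Delta_\cE\fg_1$ and $\ord_\gamma\Delta_\cE\fg_2$ are both
infinite, or differ by at most the larger of the two markings. This
bound does not depend on $\gamma$. Applying it to $\gamma(t^m)$ and
letting $m\to\infty$, we see that the two orders are equal.
\end{proof}

\begin{thebibliography}{BM97}

\bibitem[ATW]{ATW} D. Abramovich, M. Temkin and J. W{\l}odarczyk,
\emph{Functorial embedded resolution via weighted blowings up},
Algebra Number Theory \textbf{18} (2024); arXiv:1906.07106.

\bibitem[BM97]{BM97} E. Bierstone and P.D. Milman, \emph{Canonical
desingularization in characteristic zero by blowing up the maximum
strata of a local invariant}, Invent. Math. \textbf{128} (1997),
207--302.

\bibitem[BM03]{BM03} E. Bierstone and P.D. Milman,
\emph{Desingularization algorithms I. Role of exceptional divisors},
Mosc. Math. J. \textbf{3} (2003), 751--805. We follow the numbering of
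arXiv:math/0207098.

\bibitem[BM08]{BM08} E. Bierstone and P.D. Milman, \emph{Functoriality
in resolution of singularities}, Publ. Res. Inst. Math. Sci.
\textbf{44} (2008), 609--639.

\bibitem[BEP]{BEP} A. Bravo, S. Encinas and B. Pascual-Escudero,
\emph{Nash multiplicities and resolution invariants}, Collect. Math.
\textbf{68} (2017), 175--217.

\bibitem[BGV]{BGV} A. Bravo, M.L. Garc\'{\i}a-Escamilla and
O. Villamayor, \emph{On Rees algebras and invariants for singularities
over perfect fields}, Indiana Univ. Math. J. \textbf{61} (2012),
1201--1251.

\bibitem[EV]{EV} S. Encinas and O. Villamayor, \emph{Good points and
constructive resolution of singularities}, Acta Math. \textbf{181}
(1998), 109--158.

\bibitem[Gi]{Gi} J. Giraud, \emph{Sur la th\'eorie du contact maximal},
Math. Z. \textbf{137} (1974), 285--310.

\bibitem[H64]{H64} H. Hironaka, \emph{Resolution of singularities of an
algebraic variety over a field of characteristic zero, I, II}, Ann. of
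Math. \textbf{79} (1964), 109--326.

\bibitem[H03]{H03} H. Hironaka, \emph{Theory of infinitely near
singular points}, J. Korean Math. Soc. \textbf{40} (2003), 901--920.

\bibitem[HS]{HS} C. Huneke and I. Swanson, \emph{Integral closure of
ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336,
Cambridge Univ. Press, 2006.

\bibitem[Ko]{Kol} J. Koll\'ar, \emph{Lectures on resolution of
singularities}, Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem[LJ]{LJ} M. Lejeune-Jalabert, \emph{Courbes trac\'ees sur un
germe d'hypersurface}, Amer. J. Math. \textbf{112} (1990), 525--568.

\bibitem[Sp]{Sp} M. Spivakovsky, \emph{A solution to Hironaka's
polyhedra game}, Arithmetic and Geometry, Vol. II, Progr. Math. 36,
Birkh\"auser, 1983, 419--432.

\bibitem[T]{T} M. Temkin, \emph{Functorial desingularization of
quasi-excellent schemes in characteristic zero: the nonembedded case},
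Duke Math. J. \textbf{161} (2012), 2207--2254.

\bibitem[W05]{W05} J. W{\l}odarczyk, \emph{Simple Hironaka resolution
in characteristic zero}, J. Amer. Math. Soc. \textbf{18} (2005),
779--822.

\bibitem[W15]{W15} J. W{\l}odarczyk, \emph{Singular implicit and
inverse function theorems. Strong resolution with normally flat
centers}, arXiv:1510.03480.

\end{thebibliography}

\end{document}
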